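\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Fine arithmetic progressions of saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Leli\`evre's conjecture: for all $K$ and $\epsilon>0$, some horizontal segment of length $\epsilon$ contains $K$ periods of saddle connections on the golden~L. These periods can be taken in arithmetic progression and of size $\epsilon^{-1-o(1)}$, and this exponent is optimal. Arbitrarily long progressions with arbitrarily small difference also occur on every non-arithmetic Veech surface, and on almost every surface in every stratum of genus at least two.
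\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a \emph{translation surface}, by which we mean a compact Riemann surface of genus $g\ge2$ with a nonzero holomorphic $1$-form $\omega$. Its \emph{saddle connections} are the straight segments that join zeros of $\omega$ and meet no zero in between. Their \emph{periods}, the integrals of $\omega$ along them, form a discrete set $S(X)\subset\C=\R^2$. Following Dozier \cite{dozier}, we say that $X$ has \emph{unbounded bunching} if balls of radius $1$ can contain arbitrarily many points of $S(X)$. We study a stronger property.

\begin{defn}
A subset of $\R^2$ has \emph{fine progressions} if, for all $K\ge2$ and $\epsilon>0$, it contains points $v,\,v+d,\ldots,v+(K-1)d$ with $0<|d|<\epsilon$. A surface $X$ has fine progressions if $S(X)$ does.
\end{defn}

\begin{question}\label{q:main}
Which translation surfaces have unbounded bunching, and which have fine progressions?
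\end{question}

There is one evident obstruction. Call $X$ a \emph{torus cover} if the periods of $\omega$ along closed curves form a lattice. Then $S(X)$ lies in finitely many cosets of that lattice, so $X$ has neither property.

Put $\phi:=\frac{1+\sqrt5}{2}$. Gluing opposite sides of $([0,\phi]\times[0,1])\cup([0,1]\times[0,\phi])$ produces the \emph{golden L}. Dozier proved that it has unbounded bunching. Leli\`evre had conjectured that arbitrarily many of its periods can be found on an arbitrarily short horizontal segment. We prove this conjecture in quantitative form.

\begin{thm}\label{thm:golden}
Let $X$ be the golden L.
\begin{enumerate}[(a)]
\item For each $K\ge2$ there is a constant $C_K$ such that, for all $0<\epsilon<1/2$, some horizontal segment of length $\epsilon$ contains $K$ distinct points of $S(X)$ in arithmetic progression, each of norm at most $\epsilon^{-1}\exp\big(C_K\sqrt{\log(1/\epsilon)}\big)$.
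\item There is $c>0$ such that, for all large $R$, some horizontal segment of length $R^{-c}$ contains at least $R^{c/\log\log R}$ points of $S(X)$ of norm at most $R$.
\end{enumerate}
\end{thm}

The exponent $-1$ in (a) is optimal already for $K=2$. Indeed, cross products of non-parallel periods on the golden L are bounded away from zero, as on any Veech surface \cite{sw}. So for small $\epsilon$, two periods on a horizontal segment of length $\epsilon$ have norm at least a constant times $\epsilon^{-1}$.

The next theorem answers Question \ref{q:main} for all Veech surfaces, and for all surfaces arising from Thurston's construction with two multitwists. Recall that the \emph{Veech group} of $X$ is its stabilizer in $SL_2(\R)$.

\begin{thm}\label{thm:veech}
Suppose the Veech group of $X$ contains two non-commuting parabolic elements. Then the following are equivalent: $X$ has fine progressions; $X$ has unbounded bunching; $X$ is not a torus cover. In particular, every non-arithmetic Veech surface has fine progressions.
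\end{thm}

A typical surface has no parabolic symmetries, but the same conclusion holds.

\begin{thm}\label{thm:ae}
In every stratum of genus $g\ge2$, the surfaces with fine progressions contain a dense $G_\delta$ set of full Masur--Veech measure. In particular, almost every translation surface has unbounded bunching.
\end{thm}

We expect that torus covers are the only surfaces without fine progressions, but we do not prove this. Note also that Theorems \ref{thm:veech} and \ref{thm:ae} do not prescribe the direction of the progressions.

All three theorems rest on a divisibility identity, Lemma \ref{lem:key}, which produces exactly collinear periods. For the first two, we then shrink the common difference using the Veech group. For the third, that step is replaced by an argument with the Hodge norm and the spectrum of the Laplacian on the stratum.

\paragraph{Relation to prior work.}
Wu \cite{wu} found pairs of arbitrarily close periods on every non-arithmetic Veech surface. Leli\`evre's conjecture is recorded by Bashan \cite{bashan}, who proved it for $K=3$ with points of norm $O(\epsilon^{-4})$ and asked about other lattices (see Remarks \ref{rmk:lattice} and \ref{rmk:quadratic}). Dozier \cite{dozier} obtained $K$ periods of the golden L in a unit ball for every $K$, without collinearity. He noted that his argument extends to other quadratic parameters, and listed the conjecture as open.

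From \cite{dozier} we take the idea of varying two twist exponents together. The use of a final twist to bring points close together goes back to Wu. The computation \eqref{eq:descent} is a continued fraction expansion of a unit, of the kind studied by Rosen \cite{rosen}. The exponent $k^2$ that it yields is an instance of the quadratic growth described by McMullen \cite{mcmullen-heights}. Lemma \ref{lem:tail} adapts an argument of Brooks \cite{brooks}. Lemma \ref{lem:return} uses a Hodge norm analogue of Miyachi's theorem that the reciprocal of extremal length is plurisuperharmonic \cite{miyachi}.

\paragraph{AI use and formalization.}
This note was written by an AI system. Its proofs have not been formalized.

\section{Proof of Theorem \ref{thm:golden}}
\label{sec:golden}

Let $\Gamma:=\langle U,L\rangle$, where
\[
U:=\begin{pmatrix}1&\phi\\0&1\end{pmatrix},\qquad
L:=\begin{pmatrix}1&0\\\phi&1\end{pmatrix},
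\]
and let $e_1:=(1,0)$. Write $F_n$ for the Fibonacci numbers, with $F_1=F_2=1$. For positive integers $N$ and $q$, put
\[
I(N,q):=\{\,i\ge1 \;:\; i\mid N \text{ and } N/i\equiv1 \pmod q\,\}.
\]
Both parts of the theorem come from placing a very small copy of this set on a horizontal line.

\begin{prop}\label{prop:golden}
Let $k,N\ge1$ be integers, and put $q:=F_{2k+2}$ and $\lambda:=\phi^{1-2k-k^2}$. There is $w\in\R^2$ with $|w|\le12(N+q)/\lambda$ such that
\[
w+\frac{i\lambda}{q}\,e_1\in\Gamma e_1\qquad\text{for all } i\in I(N,q).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:key} below with $A=U$, $B=L$, $\sigma=e_1$ and $p=1$. It shows that $v+\frac iq\,d\in\Gamma e_1$ for all $i\in I(N,q)$, where
\[
v:=(1-N\phi^2/q,\;0),\qquad d:=(\phi^2,\;q\phi).
\]

We claim that $\gamma d=\lambda e_1$ for some $\gamma\in\Gamma$. Put $z_j:=(\phi^{2j+1},1)$. Binet's formula gives $F_{2k+2}-F_{2k}\phi^2=\phi^{-2k}$, so
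\[
L^{-F_{2k}}d=(\phi^2,\phi^{1-2k})=\phi^{1-2k}z_k.
\]
The group $\Gamma$ contains $J:=(UL^{-1})^2U=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The number $\ell_j:=\phi^{2j}+\phi^{-2j}$ is an integer, and
\begin{equation}\label{eq:descent}
J^{-1}U^{-\ell_j}z_j=J^{-1}(-\phi^{1-2j},1)=\phi^{1-2j}z_{j-1}.
\end{equation}
Use this for $j=k,\ldots,1$, and finish with $J^{-1}U^{-1}z_0=e_1$. Since $\sum_{j=1}^k(2j-1)=k^2$, the claim follows.

Take $w=(w_1,w_2):=\gamma v$. As $\gamma$ preserves determinants,
\[
|w_2|=\frac{|\det(v,d)|}{\lambda}=\frac{\phi\,|q-N\phi^2|}{\lambda}\ne0.
\]
Multiplying $\gamma$ on the left by a power of $U$ leaves $\gamma d$ unchanged and lets us assume $|w_1|\le\phi|w_2|$. Then $|w|\le\phi^2|w_2|\le\phi^5(N+q)/\lambda$, and $\phi^5<12$.
\end{proof}

We state the lemma for an arbitrary abelian group, since it will also be applied in homology.

\begin{lemma}\label{lem:key}
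Let $A,B$ be automorphisms of an abelian group with $(A-1)^2=(B-1)^2=0$, and let $\sigma$ be fixed by $A$. Put $\beta:=(B-1)\sigma$ and $\alpha:=(A-1)\beta$. For all integers $p$ and $N,q\ge1$, the orbit $\langle A,B\rangle\sigma$ contains
\begin{equation}\label{eq:line}
\sigma+N\beta+\frac{i-N}{q}\,(p\alpha+q\beta)\qquad\text{for all } i\in I(N,q).
\end{equation}
In particular, it contains arithmetic progressions of every length with difference $p\alpha+q\beta$.
\end{lemma}

\begin{proof}
For all integers $n$ and $i$ we have $A^nB^i\sigma=\sigma+i\beta+ni\,\alpha$. If $i\in I(N,q)$, then $n:=p(1-N/i)/q$ is an integer, and $ni=p(i-N)/q$. This gives \eqref{eq:line}.

For the last statement take $N:=\prod_{j=0}^{K-1}(1+qj)$. Each factor $1+qj$ belongs to $I(N,q)$, because the product of the others is $1$ modulo $q$. Increasing $j$ by $1$ adds $p\alpha+q\beta$ to \eqref{eq:line}.
\end{proof}

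\begin{proof}[Proof of Theorem \ref{thm:golden}]
All horizontal and vertical cylinders of the golden L have modulus $1/\phi$, so $\Gamma$ lies in the Veech group. Since $e_1\in S(X)$, we get $\Gamma e_1\subset S(X)$. We use the notation of Proposition \ref{prop:golden}, noting that $q\le\phi^{2k+2}$.

(a) Let $k\ge1$ be least with $K\lambda\le\epsilon$. Then $k=O_K(\sqrt{\log(1/\epsilon)})$, and minimality gives $1/\lambda\le K\phi^{2k+1}/\epsilon$. Take $N:=\prod_{j=0}^{K-1}(1+qj)\le(qK)^K$. The divisors $1+qj$ give a $K$-term progression with difference $\lambda e_1$. Its points have norm $O((N+q)/\lambda)\le\epsilon^{-1}e^{O_K(k)}$.

(b) Let $k$ be greatest with $\phi^{2k^2}\le R$, so that $k^2\asymp\log R$. Let $P$ be the product of the $r$ smallest primes not dividing $q$, where $r$ is maximal subject to $P\le\phi^{k^2/2}$. Since $q$ has $O(k)$ prime factors and the $n$th prime is $O(n^2)$, we have $r\gg k^2/\log k$.

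For at least $2^r/q$ of the divisors $i$ of $P$, the quotient $P/i$ lies in one and the same invertible class modulo $q$. Let $t\in\{1,\ldots,q\}$ represent the inverse class, and take $N:=tP$. All these divisors lie in $I(N,q)$. They give at least $2^r/q\ge R^{c/\log\log R}$ points on a horizontal segment of length at most $P\lambda\le\phi^{-k^2/2}\le R^{-c}$, for a suitable $c>0$. The points have norm $O(qP/\lambda)\le\phi^{3k^2/2+O(k)}$, which is at most $R$ when $R$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm:veech}}
\label{sec:veech}

The theorem reduces to a statement about two matrices.

\begin{prop}\label{prop:two}
Let $A,B\in SL_2(\R)$ be unipotent with $\tr(AB)\notin\Z$, and let $v\ne0$ be fixed by $A$. Then $\langle A,B\rangle v$ has fine progressions.
\end{prop}

\begin{proof}
Since $\tr(AB)\ne2$, the matrices have no common nonzero fixed vector. After a linear change of coordinates, which does not affect the conclusion,
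\begin{equation}\label{eq:normal}
v=e_1,\qquad A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\\rho&1\end{pmatrix},\qquad \rho=\tr(AB)-2.
\end{equation}
For each $z=(p,q)\in\Z^2$, the orbit contains progressions of every length with difference $\rho z$. For $q>0$ this is Lemma \ref{lem:key}, for $q<0$ we reverse a progression, and for $q=0$ we use the points $A^{pj}Be_1$. The same therefore holds with difference $\rho\gamma z$, for any $\gamma\in\langle A,B\rangle$.

If $\gamma z=(x,y)$ with $y\ne0$, then a power of $A$ takes $\gamma z$ to a vector of norm at most $2|y|$. So it is enough to make $y$ nonzero and arbitrarily small. When $\rho$ is irrational we take $\gamma=B$, since the numbers $y=p\rho+q$ are dense.

Suppose $\rho$ is rational, with denominator $b\ge2$. Let $(c_n,d_n)$ be the bottom row of $\gamma=(AB)^n$. The available values of $y$ form a group $c_n\Z+d_n\Z=t_n\Z$. Since $\gamma\in SL_2(\Z[1/b])$, the number $t_n$ is a unit of $\Z[1/b]$. We have $c_0=0$, $c_1=\rho$ and $c_{n+1}=(2+\rho)c_n-c_{n-1}$, so for $n\ge1$ the entry $c_n$ is a monic integer polynomial of degree $n$ in $\rho$. Hence at each prime $\ell\mid b$ the valuations satisfy $v_\ell(t_n)\le v_\ell(c_n)=-n\,v_\ell(b)$. Thus $0<|t_n|\le b^{-n}$.\footnote{The arXiv version of \cite{bashan} asserts that this orbit is uniformly discrete for all rational $\rho$, on the grounds that denominators stay bounded. The computation here shows that this requires $\rho\in\Z$.}
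\end{proof}

\begin{rmk}\label{rmk:lattice}
Let $G<SL_2(\R)$ be any non-arithmetic lattice, and let $v\ne0$ be fixed by a nontrivial unipotent $A\in G$. Then $Gv$ has fine progressions. Indeed, with $v$ and $A$ normalized as in \eqref{eq:normal}, we have $\tr(A\gamma A\gamma^{-1})=2-\det(v,\gamma v)^2$. If this is not an integer for some $\gamma\in G$, the proposition applies. Otherwise the vectors $\gamma v\otimes\gamma v$, which span $\operatorname{Sym}^2\R^2$, pair integrally under the nondegenerate invariant form $\langle x\otimes x,y\otimes y\rangle=\det(x,y)^2$. They then generate a $G$-invariant integral lattice, and $G$ would be arithmetic.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:veech}]
Fine progressions imply unbounded bunching, which torus covers do not have. It remains to show that $X$ has fine progressions or is a torus cover.

The squares $A,B$ of the given parabolics are unipotent and have distinct fixed directions, so $\rho:=\tr(AB)-2\ne0$. The fixed direction of $A$ decomposes $X$ into cylinders \cite{veech}, so $A$ fixes some $v\in S(X)$. If $\rho\notin\Z$, we apply Proposition \ref{prop:two}.

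If $\rho\in\Z$, then $A^5B$ is hyperbolic, with integer trace $2+5\rho$. By \cite[Theorem 28]{ks}, the periods of closed curves span a two-dimensional vector space over the field generated by the trace of any hyperbolic element of the Veech group. Here that field is $\Q$, so $X$ is a torus cover.
\end{proof}

\begin{rmk}\label{rmk:quadratic}
On a Veech surface with real quadratic trace field, all the progressions can be taken parallel to one saddle connection. Indeed, in the coordinates \eqref{eq:normal} the points $0,1,\infty$ are cusps, and then every element of the trace field is a cusp \cite[Theorem A.1]{mcmullen-acta}. So each of our differences has the form $tw$ with $w\in S(X)$ and $t$ small. Since $S(X)$ is a finite union of Veech group orbits, along a subsequence of $K\to\infty$, $\epsilon\to0$ we can move $w$ to a fixed vector.
\end{rmk}

\section{Proof of Theorem \ref{thm:ae}}
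\label{sec:ae}

Fix $K\ge2$ and a connected component $\cH$ of a stratum of genus $g\ge2$. For $X\in\cH$, let $\Sigma$ be the set of zeros, and write $\xi(X)$ for the period of a class $\xi\in H_1(X,\Sigma;\Z)$. Call $\delta\in H_1(X;\Z)$ a \emph{step} if $\delta(X)\ne0$ and there are saddle connections with classes $\sigma,\sigma+\delta,\ldots,\sigma+(K-1)\delta$. Define
\[
m(X):=\inf\{|\delta(X)| : \delta\text{ is a step on }X\}.
\]
Saddle connections persist under small deformations, so the sets $\{m<\epsilon\}$ are open. Steps are preserved by the action of $SL_2(\R)$, so
\begin{equation}\label{eq:lip}
\|h\|^{-1}m(X)\le m(hX)\le\|h\|\,m(X)\qquad\text{for } h\in SL_2(\R).
\end{equation}

\begin{prop}\label{prop:ae}
The function $m$ vanishes almost everywhere.
\end{prop}

We will use the following notation.

\begin{itemize}
\item $\mu$ is the Masur--Veech probability measure on surfaces of area $1$, which is ergodic for $SL_2(\R)$. The finite invariant measure $\nu$ is Lebesgue measure in period coordinates on surfaces of area at most $1$.
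\item $u_s:=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $a_T:=\operatorname{diag}(T^{-1/2},T^{1/2})$. Homology classes are carried from $X$ to $hX$ by the affine map.
\item The \emph{Hodge norm} $\|\delta\|_X$ of $\delta\in H_1(X;\R)$ is the maximum of $|\int_\delta\psi|$ over holomorphic $1$-forms with $\frac i2\int\psi\wedge\bar\psi=1$. By quasi-invariance of the Dirichlet integral, a quasiconformal map changes $\|\delta\|^2$ by a factor at most its dilatation. In particular $\|\delta\|_{hX}\le\|h\|\,\|\delta\|_X$.
\end{itemize}

The proof uses three lemmas. The first says that if $m$ is positive almost everywhere, then it is rarely small. The other two will show that it is small more often than that.

\begin{lemma}\label{lem:tail}
If $m>0$ almost everywhere, then $\nu\{m\le\epsilon\}\ll_\theta\epsilon^\theta$ for every $0<\theta<2$.
\end{lemma}

\begin{lemma}\label{lem:return}
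For every surface $Y$, every nonzero $\delta\in H_1(Y;\R)$ and every $T\ge2$,
\[
\int_{-T}^T\|\delta\|_{u_sY}^{-2}\,ds\le4\pi T\,\|\delta\|_{a_TY}^{-2}.
\]
\end{lemma}

\begin{lemma}\label{lem:growth}
There exist $\kappa>0$, a relatively compact open set $\cU$ of marked surfaces of area less than $1$ in a period chart of $\cH$, and a class $\delta$ that is a step throughout $\cU$, with the following property. For an unbounded set of $T\ge2$ and all $0<\eta\le1/T$,
\begin{equation}\label{eq:slab}
\Leb\big\{Y\in\cU:\ |\im\delta(Y)|<\eta,\ \ \|\delta\|^2_{a_TY}\ge T^\kappa\big\}\gg\frac{\eta}{(\log T)^2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:ae}]
Suppose not. By \eqref{eq:lip} and ergodicity, $m>0$ almost everywhere. Take $\kappa$, $\cU$, $\delta$ and a large $T$ from Lemma \ref{lem:growth}, and put $\eta:=T^{-2g-1}$. Implied constants will not depend on $T$. Let $C_0:=\sup_{Y\in\cU}\|\delta\|_Y$.

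Let $E$ be the set in \eqref{eq:slab} with the following surfaces removed: those $Y$ carrying an integer class $\delta'$, linearly independent of $\delta$, with
\begin{equation}\label{eq:bad}
\|\delta'\|_Y\le2C_0T\qquad\text{and}\qquad|\im\delta'(Y)|<\eta.
\end{equation}
There are $O(T^{2g})$ candidates for $\delta'$. Each removes measure $O(\eta^2)$, uniformly, because the two integer linear forms $\delta,\delta'$ have a $2\times2$ minor of absolute value at least $1$. So we remove $O(\eta/T)$ in total. The map $\cU\to\cH$ has fibers of bounded size, and therefore the image $\bar E$ of $E$ satisfies
\begin{equation}\label{eq:E}
\nu(\bar E)\gg\eta/(\log T)^2.
\end{equation}

We next show that horocycles seldom return to $\bar E$. Suppose $Y\in E$, $|s|\le T$, and $u_sY$ is isomorphic to some $Y'\in E$. Pulling $\delta$ back from $Y'$ gives a class $\delta'$ with $\|\delta'\|_{u_sY}\le C_0$ and $|\im\delta'(u_sY)|<\eta$. Since $\|u_s\|\le2T$ and $u_s$ preserves imaginary parts, $\delta'$ satisfies \eqref{eq:bad}. So $\delta'$ is proportional to $\delta$. It is also the image of $\delta$ under an automorphism of integer homology, and hence $\delta'=\pm\delta$. Thus $\|\delta\|_{u_sY}\le C_0$. By Lemma \ref{lem:return}, the set of such $s$ has measure $O(T^{1-\kappa})$. Consequently
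\begin{equation}\label{eq:mult}
\int_0^T\mathbf 1_{\bar E}(u_{-s}X)\,ds\ll T^{1-\kappa}\qquad\text{for every } X\in\cH.
\end{equation}

If this integral is nonzero, then $X=u_sY$ with $Y\in E$ and $0\le s\le T$. Since $T\eta\le1$, the surface $X$ has a step whose period has real part $O(1)$ and imaginary part $O(\eta)$. Hence $m(a_{1/\eta}X)\le C\sqrt\eta$ for a constant $C$. Integrating \eqref{eq:mult} over $X$ and using the invariance of $\nu$, we obtain
\[
T\,\nu(\bar E)\ll T^{1-\kappa}\,\nu\{m\le C\sqrt\eta\}.
\]
With \eqref{eq:E}, this gives
\[
\nu\{m\le C\sqrt\eta\}\gg\frac{\eta^{1-\kappa/(2g+1)}}{(\log\eta)^2}
\]
for arbitrarily small $\eta$, contradicting Lemma \ref{lem:tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Give the $SL_2(\R)$-orbits modulo rotations the metric of curvature $-1$. Avila and Gou\"ezel \cite{ag} proved that the Laplacian along these orbits, acting on rotation-invariant functions in $L^2(\mu)$, has essential spectrum contained in $[1/4,\infty)$.

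Put $F:=m^{-\theta/2}$. By \eqref{eq:lip}, $F$ is rotation-invariant and locally Lipschitz along orbits, with $|\nabla F|\le\frac\theta4F$. Suppose $F\notin L^2(\mu)$. For $0<a<b$, let $f:=\min(F,b)-\min(F,a)$. This function is bounded and Lipschitz along orbits, so it lies in the form domain of the Laplacian, and
\[
\|\nabla f\|_2\le\tfrac\theta4\,\|\min(F,b)\|_2\le\tfrac\theta4\,(\|f\|_2+a).
\]
For fixed $a$ we have $\|f\|_2\to\infty$ as $b\to\infty$. Let $a\to\infty$, choosing $b$ so that $\|f\|_2\ge a^2$. The unit vectors $f/\|f\|_2$ vanish outside the sets $\{F>a\}$, whose measures tend to $0$, so they converge weakly to $0$. Their Rayleigh quotients have upper limit at most $\theta^2/16<1/4$. This contradicts the theorem of Avila and Gou\"ezel.

So $\int m^{-\theta}\,d\mu<\infty$. Since $m$ is homogeneous of degree $1$ under scaling and $\dim_\R\cH>2$, also $\int m^{-\theta}\,d\nu<\infty$. Now apply Markov's inequality.
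\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:return}]
For $z=s+it$ in the upper half-plane, put $Y_z:=\left(\begin{smallmatrix}1&s\\0&t\end{smallmatrix}\right)Y$. This is a holomorphic family of Riemann surfaces, with $Y_{s+i}=u_sY$ and with $Y_{iT}$ conformal to $a_TY$. Choose a real symplectic basis of homology whose first $a$-cycle is $\delta$, and let $\Pi(z)$ be the period matrix of $Y_z$ in this basis. By Riemann's bilinear relations, the holomorphic form with $a$-periods $c\in\C^g$ has squared norm $\bar c^{\,\top}\im\Pi(z)\,c$. As $\im\Pi(z)$ is real, symmetric and positive definite,
\[
\|\delta\|_{Y_z}^{-2}=\min\{c^\top\im\Pi(z)\,c\;:\;c\in\R^g,\ c_1=1\}.
\]
Let $c$ attain the minimum at $z=iT$, and put $H(z):=c^\top\im\Pi(z)\,c$. Then $H$ is positive and harmonic, and $H(z)\ge\|\delta\|^{-2}_{Y_z}$ with equality at $iT$. On the half-plane $\im z>1$, the function $H$ dominates the Poisson integral of its boundary values. Therefore
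\[
H(iT)\ge\frac1\pi\int_\R\frac{(T-1)\,H(s+i)}{s^2+(T-1)^2}\,ds\ge\frac1{4\pi T}\int_{-T}^TH(s+i)\,ds.\qedhere
\]
\end{proof}

For Lemma \ref{lem:growth} we need a step whose period can be moved to zero by a horizontal deformation. Lemma \ref{lem:key} supplies one.

\begin{lemma}\label{lem:seed}
Some $Y_*\in\cH$ has a step $\delta$ with horizontal period, and a horizontal cylinder whose core curve has nonzero intersection number with $\delta$.
\end{lemma}

\begin{proof}
Some surface in $\cH$ has $g\ge2$ horizontal cylinders with linearly independent core curves \cite[Theorem 1.10]{wright}. Perturb it to have rational periods, in such a way that two of these cylinders become non-parallel. Applying a rational matrix, we get a square-tiled surface $Y_*$ on which some horizontal cylinder is disjoint from some vertical cylinder.

Let $\gamma_i$ and $\gamma'_k$ be the core curves of the horizontal and vertical cylinders, oriented rightward and upward. The matrix $M_{ik}:=\gamma_i\cdot\gamma_k'\ge0$ has a zero entry but no zero row or column, so its rank is at least $2$. Choose $a>0$ such that multiplying the moduli of these cylinders by $a$ gives integers $n_i$ and $n'_k$. The affine multitwists with derivatives $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ permute the saddle connections, and act on $H_1(Y_*,\Sigma;\Z)$ by
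\[
A\xi=\xi+\sum_in_i(\gamma_i\cdot\xi)\gamma_i,\qquad
B\xi=\xi+\sum_kn'_k(\xi\cdot\gamma'_k)\gamma'_k.
\]

Let $\sigma$ be a horizontal saddle connection with period $(\ell,0)$. In the notation of Lemma \ref{lem:key}, the classes $\beta$ and $\alpha$ are absolute and have periods $(0,a\ell)$ and $(a^2\ell,0)$. We may take $a$ to be an integer. By that lemma, $\alpha+a^2\beta$ is a step. Hence so is
\[
\delta_\sigma:=B^{-1}(\alpha+a^2\beta)=\alpha-(B-1)\alpha+a^2\beta,
\]
and its period is $(a^2\ell,0)$. It remains to find $\sigma$ and $i$ with $\gamma_i\cdot\delta_\sigma\ne0$.

Suppose there are none. The formula for $\delta_\sigma$ is linear in $\sigma$, and each $\gamma_j$ is a sum of horizontal saddle connections. With $D:=\operatorname{diag}(n_i)$ and $Q:=M\operatorname{diag}(n'_k)M^\top$, we have $\gamma_i\cdot(B-1)\gamma_j=Q_{ij}$, and so
\[
0=\gamma_i\cdot\delta_{\gamma_j}=(a^2Q-QDQ)_{ij}\qquad\text{for all } i,j.
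\]
Thus $a^{-2}QD$ is a nonzero projection. It has nonnegative entries, and it is irreducible because $Y_*$ is connected. By the Perron--Frobenius theorem its eigenvalue $1$ is simple, so it has rank $1$. But its rank equals that of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Take $Y_*$ and $\delta$ from Lemma \ref{lem:seed}, rescaled to have area less than $1$. Triangulate $Y_*$ by saddle connections, including all the horizontal ones. Put $V:=H^1(Y_*,\Sigma;\R)$ and $V_0:=\{x\in V:x(\delta)=0\}$. We write period coordinates as pairs $(x,y)\in V\times V$ of real and imaginary parts, with $Y_*=(x_*,y_*)$ and $y_*\in V_0$. Let $\cT$ be the component containing $Y_*$ of the open set where all the triangles are positively oriented. Its points are marked surfaces in $\cH$.

Any two surfaces $(x,y),(x',y')\in\cT$ are related by a map that is affine on each triangle. On compact subsets of $\cT$, the derivatives of this map and their inverses are bounded. Their lower left entries are $O(|y-y'|)$, since they vanish when $y=y'$. Conjugation by $a_T$ multiplies the lower left entry by $T$ and the upper right entry by $1/T$. Hence, uniformly on compact subsets of $\cT$,
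\begin{equation}\label{eq:compare}
\|\delta\|_{a_T(x,y)}\asymp\|\delta\|_{a_T(x',y')}\qquad\text{when } T\ge1 \text{ and } |y-y'|\ll1/T.
\end{equation}

Shearing the cylinder of Lemma \ref{lem:seed} horizontally keeps the surface in $\cT$, fixes $y_*$, and changes the period of $\delta$ by any desired real number. So the set
\[
\cN:=\cT\cap(V_0\times V_0)
\]
contains a point $(x_{**},y_*)$. We do not need $\delta$ to be a step on $\cN$.

Almost every $Z\in\cN$, for Lebesgue measure on $\cN$, has dense $GL_2^+(\R)$-orbit in $\cH$. Indeed, there are only countably many orbit closures, and each is locally a finite union of linear subspaces \cite{emm}. A proper one that met $\cN$ in positive measure would have a branch with real tangent space $V_0$. The image of $V_0$ in absolute cohomology has odd dimension $2g-1$. This is impossible, since the image of the tangent space to an orbit closure is symplectic \cite{aem}.

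Let $Z$ have dense orbit. By Chaika and Eskin \cite[Theorems 1.1 and 1.2]{ce}, almost every rotation of $Z$ equidistributes under the Teichm\"uller flow (after normalizing the area), and satisfies Oseledets' theorem for the Kontsevich--Zorich cocycle with the exponents of $\mu$. By Forni \cite{forni}, none of these $2g$ exponents is zero. Let $\chi$ be the least positive one. A nonzero integer class cannot have a negative exponent, so the exponent of $\delta$ is at least $\chi$. The flow time of $a_T$ is $\frac12\log T$, and along returns to a small open set the norm used for the cocycle is comparable to the Hodge norm. Rotations preserve $\cN$ and its Lebesgue measure, so Fubini's theorem gives
\begin{equation}\label{eq:lyap}
\limsup_{T\to\infty}\frac{\log\|\delta\|^2_{a_TZ}}{\log T}\ge\chi\qquad\text{for almost every } Z\in\cN.
\end{equation}
We may restrict $T$ to powers of $2$, since changing $T$ by a bounded factor changes the norm by a bounded factor.

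Fix $e\in V$ with $e(\delta)=1$. Choose balls $\Omega\subset V$ about $x_*$ and $\Omega_0\subset V_0$ about $y_*$, and $r_0>0$, and set
\[
\cU:=\{(x,\,y+re):x\in\Omega,\ y\in\Omega_0,\ |r|<r_0\}.
\]
We take these so small that $\cU$ is relatively compact in $\cT$, that its surfaces have area less than $1$ and have $\delta$ as a step, and that $\{x_{**}\}\times\overline{\Omega_0}\subset\cN$.

By \eqref{eq:compare}, the upper limit in \eqref{eq:lyap} depends only on the imaginary part of $Z\in\cT$. It is therefore at least $\chi$ at $(x_*,y)$ for almost every $y\in\Omega_0$. Put $\kappa:=\chi/3$. Then almost every $y\in\Omega_0$ belongs to infinitely many of the sets
\[
G_n:=\big\{y\in\Omega_0:\ \|\delta\|^2_{a_{2^n}(x_*,y)}\ge2^{2\kappa n}\big\}.
\]
By the Borel--Cantelli lemma, $\Leb(G_n)\ge n^{-2}$ for infinitely many $n$.

Take $T=2^n$ for any sufficiently large such $n$, and let $0<\eta\le1/T$. Consider the surfaces $Y=(x,y+re)$ with $x\in\Omega$, $y\in G_n$ and $|r|<\eta$. They form a subset of $\cU$ of measure $\gg\eta/n^2$. Each has $\im\delta(Y)=r$, and by \eqref{eq:compare} each has $\|\delta\|^2_{a_TY}\ge T^\kappa$. This proves \eqref{eq:slab}.
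\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
For each $K$, the set $\{m=0\}=\bigcap_n\{m<1/n\}$ is a $G_\delta$, and it has full measure by Proposition \ref{prop:ae}. The intersection over all $K$ is again a $G_\delta$ of full measure, and so it is dense. Every surface in it has fine progressions.
\end{proof}

\end{document}
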